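\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Six-wave persistence in Hamiltonian Dysthe equations:\\
a rank-one proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sutherland and Yim that generic
\(3\to3\) resonances of a Hamiltonian Dysthe equation survive a small cubic
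term in the dispersion and carry the six-wave coefficient
\[
 W_6=\eps\frac{4BD}{aL}+O(\eps^2),
\]
uniformly on compact patches, where \(L\) is the spectral diameter.  The
proof evaluates each internal frequency mismatch at both of its vertices.
For quadratic dispersion, the resulting identity says that the nine
momentum transfers form a matrix of rank one.  The nine-channel mean-flow
sum is then a product of two three-term sums.  For cubic dispersion, the
same identity removes all local terms at once.  The resonances themselves
are continued by an explicit shift.  No ordering of the modes and no
computer algebra is needed.  The method also yields, by hand, the complete
spatial kernel and both sets of coefficients for which \(W_6\) vanishes
identically.
\end{abstract}

\section{Introduction and main results}

A narrowband train of deep-water waves is described to leading order by the
integrable cubic nonlinear Schr\"odinger equation.  Dysthe's equation
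\cite{Dysthe} carries the expansion one order further, and it has
Hamiltonian forms for evolution in space \cite{FD} and in time \cite{CGS}.
Whether the added terms respect integrability can be tested in the manner of
Zakharov and Schulman \cite{ZS}, by computing normal-form coefficients on
exact resonances.

Sutherland and Yim \cite{SY} carried out this test for the coefficient
\(W_6\) that couples three incoming modes \(p_\ell\) to three outgoing modes
\(q_\alpha\).  It is a sum over nine channels, each with its own denominator
and absolute values.  Yet its leading term depends only on the distance
between the two extreme modes.  We give a proof of their theorem in which
this collapse is a factorization.

\subsection{The inverse-diameter law}

Let the dispersion be \(ak^2+\lambda\eps hk^3\), with \(0\le\lambda\le1\).
Let \(B\) be the local cubic coefficient and \(\eps D\) the mean-flow
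coefficient.  The central result of \cite{SY}, stated in full as
Theorem~\ref{thm:main} below, continues each generic resonance \(z\) of
\(ak^2\) to an exact resonance \(\Phi_{\lambda,\eps}(z)\) at which
\[
 W_6=\eps\frac{4BD}{aL(z)}+O(\eps^2).
\]
The mechanism is as follows.  At \(\eps=0\) there are triples \(u,v\), each
with sum zero, such that
\begin{equation}
 q_\alpha-p_\ell=u_{\ell+\alpha}\,v_{\ell-\alpha}
 \qquad(\text{indices modulo }3).
 \label{eq:intro-rank}
\end{equation}
The mean-flow sum splits into a factor that depends on \(u\) and a factor
that depends on \(v\).  These equal \(-2/\max|u_m|\) and \(-2/\max|v_n|\),
and their product is \(4/L\).

\subsection{Consequences for the classification}

Sutherland and Yim also find the complete kernel for quadratic dispersion
and determine when \(W_6\) vanishes identically.  For cubic dispersion their
necessity proof is computer-assisted: it uses six rational resonances and a
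\(6\times6\) determinant \cite[Appendix~B]{SY}.  We recover these results
from the identities used for Theorem~\ref{thm:main}.  Their comparison with
the Euler Hamiltonian and their analysis of conserved quantities are
separate arguments, which we do not revisit.

\subsection{Relation to earlier calculations and organization}

The only previous proof of Theorem~\ref{thm:main} known to us is in
\cite[Sections~5 and~7]{SY}.  It has four ingredients.  The resonances are
continued by following the roots of a perturbed cubic and applying Newton's
identities.  The mean-flow sum is found by determining how the two triples
interlace, introducing four gap variables, and reducing the nine terms
modulo the resonance relation; the channel table and polynomial certificates
are in a supplement.  The derivative term is removed by a moment identity.
The constant vertex is removed by an exact partial-fraction summation.  Here
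Lemma~\ref{lem:shift} replaces the first ingredient,
Lemma~\ref{lem:mean} the second, and Lemma~\ref{lem:local} the last two
together.

The normalization and the three theorems below are due to \cite{SY}.  The
first equality in \eqref{eq:two} also appears there, as does an equivalent
of \eqref{eq:separation}, obtained from symmetric functions.  The last step
of Lemma~\ref{lem:local} extends their moment argument.  We prove all of
these facts afresh.

Bilinear parametrizations of two triples with equal sums and equal sums of
squares are classical in the Tarry--Escott problem; see
\cite{Dickson,Choudhry}.  Three-body collisions in one-dimensional gases are
commonly described by angles in the center-of-mass plane
\cite{Lamacraft,MR}, and in those variables \eqref{eq:intro-rank} is the
product formula for a difference of cosines.  We therefore claim no novelty
for the parametrization.  Our observation is that it separates the channel
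sum, absolute values included.

Dyachenko, Kachulin, and Zakharov \cite{DKZ} found a nonzero six-wave
amplitude for the compact Zakharov equation.  For the full water-wave
problem, closed amplitudes in the two-minus sector are given in \cite{AH},
and a six-point three-minus formula, supported by exact checks, is reported
in \cite{ZWZ}.  None of these results is used here.

Section~\ref{sec:family} defines \(W_6\) and states the theorem.
Sections~\ref{sec:channels} and~\ref{sec:deformation} contain its entire
proof.  Section~\ref{sec:loci} treats the classification.

\subsection{Notation guide}

Indices of triples are read modulo \(3\).  The recurring symbols are listed
in Table~\ref{tab:notation}.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
\(p,q,S\) & Incoming triple, outgoing triple, and their common sum\\
\(k_-,k_+,L\) & Least mode, greatest mode, and diameter \(k_+-k_-\)\\
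\(X_{\ell\alpha}\) & Momentum transfer \(q_\alpha-p_\ell\)\\
\(b,g\) & Local part of a vertex; dispersive factor of a denominator\\
\(\cA_0,\cA_1,\cA_2\) & Channel sums with zero, one, and two mean-flow
vertices\\
\(\|u\|\) & \(\max_m|u_m|\)\\
\bottomrule
\end{tabular}
\caption{Recurring symbols.}
\label{tab:notation}
\end{table}

\section{Hamiltonian family and six-wave coefficient}
\label{sec:family}

\subsection{Equation and quartic kernel}

For real \(a,\gamma,B,c,d,e\) with \(a\ne0\), consider
\[
 \ii\psi_t+a\psi_{xx}-\ii\gamma\psi_{xxx}-B|\psi|^2\psi
 +\ii c|\psi|^2\psi_x+d\,\psi\,|\partial_x|(|\psi|^2)+e|\psi|^4\psi=0.
\]
Let \(\psi_k\) be the unitary Fourier transform of \(\psi\).  Let
\(\mathrm d\Gamma_{2n}\) be Lebesgue measure on \(2n\) modes multiplied by
\((2\pi)^{1-n}\) and by the momentum delta function.  The Hamiltonian is
\(H_2+H_4+H_6\), where
\[
 H_2=\int\omega(k)|\psi_k|^2\dd k,\quad
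 H_4=\frac12\int T\,\bar\psi_{k_1}\bar\psi_{k_2}\psi_{k_3}\psi_{k_4}
 \dd\Gamma_4,\quad
 H_6=-\frac e3\int|\psi|^6\dd x,
\]
with \(\omega(k)=ak^2+\gamma k^3\) and
\begin{equation}
 T(k_1,k_2;k_3,k_4)=B+\frac c2(k_1+k_2)
 -\frac d4\sum_{i=1,2}\ \sum_{j=3,4}|k_i-k_j|.
 \label{eq:T}
\end{equation}

\subsection{The nine channels}

The set of exact \(3\to3\) resonances is
\[
 \cR_\gamma=\Bigl\{(p,q)\in\mathbb R^6:\ \sum p_j=\sum q_j=:S,\quad
 \sum\omega(p_j)=\sum\omega(q_j)\Bigr\}.
\]
Channel \((\ell,\alpha)\) joins two virtual quartets through the internal
mode \(r=S-p_\ell-q_\alpha\).  Its vertices and denominator are
\begin{gather*}
 T^{(1)}_{\ell\alpha}=T(q_\alpha,r;p_{\ell+1},p_{\ell-1}),\qquad
 T^{(2)}_{\ell\alpha}=T(q_{\alpha+1},q_{\alpha-1};r,p_\ell),\\
 \Delta_{\ell\alpha}
 =\omega(q_\alpha)+\omega(r)-\omega(p_{\ell+1})-\omega(p_{\ell-1}).
\end{gather*}
A resonance is \emph{generic} if its six modes are distinct, each virtual
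quartet has four distinct entries, every \(\Delta_{\ell\alpha}\) is nonzero,
and the two constraints defining \(\cR_\gamma\) have independent
differentials.  Its \emph{chamber} is the list of signs of the differences
among the six modes and within each virtual quartet.  On a generic resonance
the six-wave coefficient is
\begin{equation}
 \boxed{W_6=-4\sum_{\ell,\alpha}
 \frac{T^{(1)}_{\ell\alpha}T^{(2)}_{\ell\alpha}}{\Delta_{\ell\alpha}}-12e.}
 \label{eq:W}
\end{equation}

This is the usual sextic normal-form kernel \cite{Krasitskii}, taken with
respect to \(\mathrm d\Gamma_6/(3!\,3!)\) as in \cite{SY}.  We recall where
the constants come from.  Use the bracket
\(\{\psi_k,\bar\psi_{k'}\}=-\ii\delta(k-k')\).  The quartic generator
\(F_4\) multiplies each monomial of \(H_4\) with mismatch \(\Delta\ne0\) by
\(-\ii/\Delta\).  Only such monomials contribute at a generic resonance, so
the new sextic term there is \(H_6+\frac12\{H_4,F_4\}\).  The two monomials
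of a channel have coefficients \(2T^{(1)},2T^{(2)}\) and mismatches
\(\Delta,-\Delta\), and their contraction is \(\ii\) times the target
monomial.  Each of the two orders in the bracket gives
\(-4T^{(1)}T^{(2)}/\Delta\).  Finally, \(H_6\) gives \(-36e/3\).

\subsection{The resonance-patch theorem}

\begin{theorem}[Uniform persistence; {\cite[Theorem~2.1]{SY}}]
\label{thm:main}
Let \(a\ne0\) and \(h,B,C,D,E\) be real, and take
\[
 \gamma=\lambda\eps h,\qquad c=\eps C,\qquad d=\eps D,\qquad
 e=\eps^2E,\qquad 0\le\lambda\le1.
\]
Let \(K\) be a compact set of generic points of \(\cR_0\).  There is
\(\eps_K>0\) such that the following hold for \(|\eps|<\eps_K\) and every
\(\lambda\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item A real-analytic diffeomorphism \(\Phi_{\lambda,\eps}\), analytic also
in its parameters, maps a neighborhood of \(K\) in \(\cR_0\) onto a
relatively open subset of \(\cR_\gamma\), and
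\(\Phi_{\lambda,0}=\operatorname{id}\).  For \(z\in K\), the point
\(\Phi_{\lambda,\eps}(z)\) is generic and has the chamber of \(z\).  Its
nine denominators are bounded away from zero, and
\begin{equation}
 W_6\bigl(\Phi_{\lambda,\eps}(z)\bigr)
 =\eps\frac{4BD}{aL(z)}+O_K(\eps^2).
 \label{eq:main}
\end{equation}
Both bounds are uniform in \(z\), \(\lambda\), and \(\eps\).
\item If \(V\subset K\) is relatively open in \(\cR_0\), its image is
relatively open in \(\cR_\gamma\).  If \(BD\ne0\), then
\(|W_6|\ge c_K|\eps|\) on \(\Phi_{\lambda,\eps}(K)\), with \(c_K>0\)
independent of \(\lambda\) and \(\eps\).
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{SY} the set \(K\) is assumed to lie in a connected patch of a
single chamber.  That assumption plays no role below.
\end{remark}

\section{Factorization of the channel sum}
\label{sec:channels}

\subsection{One denominator at two vertices}

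Put
\begin{gather*}
 X_{\ell\alpha}=q_\alpha-p_\ell,\qquad
 b(k)=B+\frac c2(S-k),\qquad g(k)=2a+3\gamma(S-k),\\
 R^{(1)}_{\ell\alpha}=|X_{\ell+1,\alpha}|+|X_{\ell-1,\alpha}|,\qquad
 R^{(2)}_{\ell\alpha}=|X_{\ell,\alpha+1}|+|X_{\ell,\alpha-1}|.
\end{gather*}
By momentum conservation, the four absolute values in \eqref{eq:T} are equal
in pairs.  Hence \(T^{(1)}=b(p_\ell)-\frac d2R^{(1)}\) and
\(T^{(2)}=b(q_\alpha)-\frac d2R^{(2)}\), so that
\begin{equation}
 W_6=-4\cA_0+2d\,\cA_1-d^2\cA_2-12e,
 \label{eq:split}
\end{equation}
where, with sums over the nine channels,
\[
 \cA_0=\sum\frac{b(p_\ell)b(q_\alpha)}{\Delta},\quad
 \cA_1=\sum\frac{b(q_\alpha)R^{(1)}+b(p_\ell)R^{(2)}}{\Delta},\quad
 \cA_2=\sum\frac{R^{(1)}R^{(2)}}{\Delta}.
\]

\begin{lemma}[Two-vertex identity]
\label{lem:two}
At every point of \(\cR_\gamma\),
\begin{equation}
 \boxed{\Delta_{\ell\alpha}
 =g(p_\ell)\,X_{\ell+1,\alpha}X_{\ell-1,\alpha}
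 =g(q_\alpha)\,X_{\ell,\alpha+1}X_{\ell,\alpha-1}.}
 \label{eq:two}
\end{equation}
\end{lemma}

\begin{proof}
If \(k_1+k_2=\sigma\), then
\(\omega(k_1)+\omega(k_2)=\omega(\sigma)-(2a+3\gamma\sigma)k_1k_2\).  If also
\(k_3+k_4=\sigma\), subtraction gives
\begin{equation}
 \omega(k_1)+\omega(k_2)-\omega(k_3)-\omega(k_4)
 =(2a+3\gamma\sigma)(k_1-k_3)(k_1-k_4).
 \label{eq:quartet}
\end{equation}
With \(\sigma=S-p_\ell\) this is the first equality.  On a resonance we also
have
\(\Delta_{\ell\alpha}=\omega(p_\ell)+\omega(r)-\omega(q_{\alpha+1})
-\omega(q_{\alpha-1})\), and \(\sigma=S-q_\alpha\) gives the second.
\end{proof}

\subsection{Quadratic dispersion: the mean-flow sum}

\begin{lemma}[Rank one and the diameter]
\label{lem:mean}
Let \(\gamma=0\), and let \((p,q)\in\cR_0\) have all
\(X_{\ell\alpha}\ne0\).  Then
\(X_{\ell\alpha}=u_{\ell+\alpha}v_{\ell-\alpha}\) for real triples \(u,v\)
with sum zero and \(\|u\|\,\|v\|=L\).  Moreover,
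\begin{equation}
 \boxed{\sum_{\ell,\alpha}
 \frac{R^{(1)}_{\ell\alpha}+R^{(2)}_{\ell\alpha}}{\Delta_{\ell\alpha}}
 =\frac2{aL}.}
 \label{eq:mean}
\end{equation}
\end{lemma}

\begin{proof}
The map \((\ell,\alpha)\mapsto(m,n)=(\ell+\alpha,\ell-\alpha)\) is a
bijection modulo \(3\).  Set \(Y_{mn}=X_{\ell\alpha}\).  Since \(g=2a\),
identity \eqref{eq:two} reads
\[
 Y_{m+1,n+1}Y_{m-1,n-1}=Y_{m+1,n-1}Y_{m-1,n+1}.
\]
Thus all \(2\times2\) minors of \(Y\) vanish, and \(Y_{mn}=u_mv_n\) with
nonzero factors.  Each row and each column of \(Y\) involves all six modes
once, so its sum is \(S-S=0\).  Hence \(\sum u_m=\sum v_n=0\).

The products \(\prod_\ell X_{\ell\alpha}\) and
\(\prod_\alpha X_{\ell\alpha}\) all equal \(u_1u_2u_3v_1v_2v_3\).  If both
extreme modes belonged to one triple, the products attached to those two
modes would have opposite signs.  So they belong to different triples, and
\(L=\max|X_{\ell\alpha}|=\|u\|\,\|v\|\).

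Write \(u',u''\) for \(u_{m+1},u_{m-1}\), and \(v',v''\) for
\(v_{n+1},v_{n-1}\).  Then
\begin{equation}
 \Delta=2a\,u'u''v'v'',\qquad
 R^{(1)}=|u'v'|+|u''v''|,\qquad
 R^{(2)}=|u'v''|+|u''v'|.
 \label{eq:uv}
\end{equation}
The left side of \eqref{eq:mean} is therefore
\[
 \frac1{2a}\Bigl(\sum_m\frac{|u'|+|u''|}{u'u''}\Bigr)
 \Bigl(\sum_n\frac{|v'|+|v''|}{v'v''}\Bigr).
\]
Up to sign and order, \(u=(s+t,-s,-t)\) with \(s,t>0\).  The first sum is
\[
 \Bigl(\frac1s+\frac1t\Bigr)-\Bigl(\frac1t+\frac1{s+t}\Bigr)
 -\Bigl(\frac1s+\frac1{s+t}\Bigr)=-\frac2{\|u\|}.
\]
In the same way the second is \(-2/\|v\|\), which proves \eqref{eq:mean}.
\end{proof}

\subsection{Cubic dispersion: the local sum}

\begin{lemma}[The local terms are of second order]
\label{lem:local}
Let \(\gamma,c=O(\eps)\).  Then \(\cA_0=O(\eps^2)\) as \(\eps\to0\),
uniformly over points of \(\cR_\gamma\) whose modes are bounded and whose
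transfers \(X_{\ell\alpha}\) are bounded away from zero.
\end{lemma}

\begin{proof}
At all six modes, \(g=2a+O(\eps)\) is nonzero.  By \eqref{eq:two},
\begin{equation}
 \frac{X_{\ell\alpha}\Delta_{\ell\alpha}}{g(p_\ell)g(q_\alpha)}
 =\frac{X_{1\alpha}X_{2\alpha}X_{3\alpha}}{g(q_\alpha)}
 =\frac{X_{\ell1}X_{\ell2}X_{\ell3}}{g(p_\ell)}=:\Lambda.
 \label{eq:separation}
\end{equation}
The second expression does not involve \(\ell\), and the third does not
involve \(\alpha\).  So \(\Lambda\) is the same in every channel, and
\(\Lambda^{-1}\) is bounded.  With \(f=b/g\) we obtain
\begin{equation}
 \Lambda\cA_0=\sum_{\ell,\alpha}(q_\alpha-p_\ell)f(p_\ell)f(q_\alpha).
 \label{eq:local}
\end{equation}
The affine functions \(b\) and \(g\) have slopes \(O(\eps)\).  Hence
\(f(k)=f_0+f_1k+O(\eps^2)\) for bounded \(k\), with \(f_0=O(1)\) and
\(f_1=O(\eps)\) independent of \(k\).  Therefore
\[
 \Lambda\cA_0=3f_0^2\sum_j(q_j-p_j)+3f_0f_1\sum_j(q_j^2-p_j^2)+O(\eps^2).
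\]
On \(\cR_\gamma\) the first sum is zero, and the second equals
\((\gamma/a)\sum_j(p_j^3-q_j^3)=O(\eps)\).
\end{proof}

\section{Deformation of resonance patches}
\label{sec:deformation}

\subsection{A shift that absorbs the cubic term}

\begin{lemma}[Pairwise shift]
\label{lem:shift}
Let \(\Omega\subset\mathbb R^6\) be a bounded open ball.  For small
\(|\gamma|\) there is a diffeomorphism \(\Phi_\gamma\) of \(\Omega\) onto an
open set, analytic in \((z,\gamma)\), with \(\Phi_\gamma(z)=z+O(\gamma)\)
uniformly on \(\Omega\), such that
\(\Phi_\gamma(z)\in\cR_\gamma\) if and only if \(z\in\cR_0\).
\end{lemma}

\begin{proof}
Put \(\sigma_j=p_j^2+p_jq_j+q_j^2\) and \(s_j=\gamma\sigma_j/(2a)\), and let
\(G(p,q)=(p+s,q+s)\).  This map preserves each \(p_j-q_j\), and
\[
 a(p_j+s_j)^2-a(q_j+s_j)^2=\omega(p_j)-\omega(q_j).
\]
Hence \(G^{-1}(\cR_0)=\cR_\gamma\).  The equation \(G(p+t,q+t)=(p,q)\)
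consists of three separate quadratics
\(3\gamma t_j^2+\beta_jt_j+\gamma\sigma_j=0\), where
\(\beta_j=2a+3\gamma(p_j+q_j)\).  Define
\[
 \Phi_\gamma(p,q)=(p+t,q+t),\qquad
 t_j=\frac{-2\gamma\sigma_j/\beta_j}
 {1+\sqrt{1-12\gamma^2\sigma_j/\beta_j^2}}.
\]
For small \(|\gamma|\) this is analytic on \(\Omega\), and \(t=O(\gamma)\).
Since \(G\circ\Phi_\gamma=\operatorname{id}\), the map \(\Phi_\gamma\) is
injective and has invertible differential.
\end{proof}

\subsection{Proof of the resonance-patch theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a ball \(\Omega\supset K\), and let \(\Phi_{\lambda,\eps}\) be the
restriction of \(\Phi_{\lambda\eps h}\) to \(\cR_0\cap\Omega\).
Lemma~\ref{lem:shift} gives the assertions about analyticity and openness in
(i) and (ii).  For \(z\in K\) it also gives
\(w:=\Phi_{\lambda,\eps}(z)=z+O_K(\eps)\), uniformly in \(\lambda\).

Genericity and the chamber are determined by the signs of finitely many
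continuous functions of \((p,q,\gamma)\), none of which vanishes on the
compact set \(K\times\{0\}\).  For small \(\eps\), these functions have the
same signs at \((w,\gamma)\) as at \((z,0)\) and stay uniformly away from
zero.  The transfers and the nine denominators are among them.

Now evaluate \eqref{eq:split} at \(w\).  Lemma~\ref{lem:local} gives
\(\cA_0=O_K(\eps^2)\).  Since \(\cA_2\) is bounded,
\(d^2\cA_2+12e=O_K(\eps^2)\).  Replacing \((w,\gamma,c)\) by \((z,0,0)\)
changes each numerator and denominator of \(\cA_1\) by \(O_K(\eps)\), so
Lemma~\ref{lem:mean} gives
\[
 2d\,\cA_1=2\eps D\Bigl(\frac{2B}{aL(z)}+O_K(\eps)\Bigr).
\]
This proves \eqref{eq:main}.  If \(BD\ne0\), the lower bound in (ii) follows
with \(c_K=2|BD|/(|a|\max_KL)\), after \(\eps_K\) is decreased.
\end{proof}

\paragraph{Example.}
The test resonance \(p=(-5,-2,7)\), \(q=(-7,2,5)\) of \cite{SY} has
\(u=(2,-1,-1)\) and \(v=(5,-7,2)\).  The two three-term sums are \(-1\) and
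\(-2/7\).  Thus \(W_6=2BD\eps/(7a)+O(\eps^2)\), as found there.

\begin{remark}[Other continuations]
The expansion used only that \(w\in\cR_\gamma\) and \(w=z+O(\eps)\).  It
therefore holds along every continuation with these two properties,
including the one constructed in \cite{SY}.
\end{remark}

\section{Cancellation loci}
\label{sec:loci}

This section is not needed for Theorem~\ref{thm:main}.

\subsection{Spatial kernel}

\begin{theorem}[{\cite[Theorem~5.1]{SY}}]
\label{thm:spatial}
Let \(\gamma=0\) and \(\chi=(2S-k_--k_+)/4\).  On generic resonances,
\begin{equation}
 \boxed{W_6=\frac{4d(B+c\chi)}{aL}-\frac{3d^2}a-12e.}
 \label{eq:spatial}
\end{equation}
This is identically zero exactly when \(d=e=0\), or when \(B=c=0\) and
\(e=-d^2/(4a)\).
\end{theorem}

\begin{proof}
The right side of \eqref{eq:local} is
\(\sum f(p_j)\sum q_jf(q_j)-\sum p_jf(p_j)\sum f(q_j)\).  It vanishes,
because \(f\) is now affine and the triples share their first two moments.
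So \(\cA_0=0\).

For \(\cA_1\) and \(\cA_2\) we need four more sums of the form
\(\sum_mF/(u'u'')\).  Let \(\delta_u\) be the value of \((u'-u'')/\|u\|\) at
the index \(m\) where \(|u_m|=\|u\|\).  For \(u=(N,-s,-t)\) with \(s,t>0\)
and \(N=s+t\), we have \(\delta_u=(t-s)/N\), and the terms are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc|c}
 F & m=1 & m=2 & m=3 & \text{sum}\\ \hline
 |u'u''| & 1 & -1 & -1 & -1\\
 (u')^2+(u'')^2 & \frac st+\frac ts & -\frac Nt-\frac tN
   & -\frac Ns-\frac sN & -3\\
 (u'-u'')(|u'|+|u''|) & \frac Ns-\frac Nt & \frac Nt+2+\frac tN
   & -\frac Ns-2-\frac sN & \delta_u\\
 u_m(|u'|-|u''|) & \frac Nt-\frac Ns & -\frac Nt+2-\frac tN
   & \frac Ns-2+\frac sN & -\delta_u
\end{array}
\]
The last column remains correct after a cyclic shift or a change of sign of
\(u\), so it holds in general.  From \eqref{eq:uv},
\[
 R^{(1)}R^{(2)}=\bigl((u')^2+(u'')^2\bigr)|v'v''|
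 +|u'u''|\bigl((v')^2+(v'')^2\bigr),
\]
and the first two rows give \(\cA_2=3/a\).

Next, expanding into transfers shows that
\begin{equation}
 (u'-u'')(v'-v'')=3(p_\ell+q_\alpha)-2S.
 \label{eq:center}
\end{equation}
The numerator of \(\cA_1\) is therefore
\[
 \Bigl[B+\frac{cS}3-\frac c{12}(u'-u'')(v'-v'')\Bigr](R^{(1)}+R^{(2)})
 -\frac c4u_mv_n(R^{(1)}-R^{(2)}).
\]
Since \(R^{(1)}\pm R^{(2)}=(|u'|\pm|u''|)(|v'|\pm|v''|)\),
Lemma~\ref{lem:mean} and the last two rows give
\[
 2a\,\cA_1=\frac4L\Bigl(B+\frac{cS}3\Bigr)-\frac c3\delta_u\delta_v.
\]
In the channel formed by the two extreme modes, \eqref{eq:center} reads
\(L\delta_u\delta_v=3(k_-+k_+)-2S\).  Hence \(\cA_1=2(B+c\chi)/(aL)\), and
\eqref{eq:split} becomes \eqref{eq:spatial}.

Translating and dilating a generic resonance gives \((\chi,L)\) every value
in \(\mathbb R\times(0,\infty)\).  Identical vanishing is thus equivalent to
\(dB=dc=0\) and \(e=-d^2/(4a)\).
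\end{proof}

\subsection{Temporal cancellation}

\begin{theorem}[{\cite[Theorem~6.1]{SY}}]
\label{thm:temporal}
Let \(\gamma\ne0\).  Then \(W_6\) is zero on all generic resonances exactly
when
\begin{equation}
 \boxed{d=e=0,\qquad ac=3\gamma B.}
 \label{eq:Hirota}
\end{equation}
In that case \(T\) is zero on every resonant quartet that is not a
permutation.
\end{theorem}

\begin{proof}
We first sum \eqref{eq:local} exactly, by the logarithmic derivative that
\cite{SY} applies to the constant vertex.  On a generic resonance,
\eqref{eq:two} shows that \(g\) is nonzero at the six modes, so
\eqref{eq:separation} and \eqref{eq:local} hold.  Let \(P,Q\) be the monic
cubics with roots \(p,q\), and write \(g(k)=3\gamma(\xi-k)\).  The polynomial
\(P-Q-\Lambda g\) has degree at most two and vanishes at each \(q_\alpha\),
so it is zero.  Thus \(P(\xi)=Q(\xi)\), and
\[
 \sum_j\Bigl(\frac1{g(q_j)}-\frac1{g(p_j)}\Bigr)
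 =\frac{Q'(\xi)-P'(\xi)}{3\gamma P(\xi)}=\frac\Lambda{P(\xi)}.
\]
Use \(3\gamma(q_\alpha-p_\ell)=g(p_\ell)-g(q_\alpha)\) and
\(\sum b(p_j)=\sum b(q_j)=3B+cS\) in \eqref{eq:local}.  This gives
\(3\gamma\Lambda\cA_0=(3B+cS)\sum_j\bigl(f(q_j)-f(p_j)\bigr)\).  Since
\(f=c/(6\gamma)+(3\gamma B-ac)/(3\gamma g)\), we conclude that
\begin{equation}
 \cA_0=\frac{3\gamma(3\gamma B-ac)(3B+cS)}{g(p_1)g(p_2)g(p_3)}.
 \label{eq:exact-local}
\end{equation}
So \eqref{eq:Hirota} is sufficient.  It also makes \(T\) a multiple of
\(2a+3\gamma(k_1+k_2)\), and the claim about quartets follows from
\eqref{eq:quartet}.

Conversely, suppose \(W_6\) vanishes on all generic resonances.  Fix a
generic \(z\in\cR_0\) and a center \(\kappa\) with
\(a_\kappa=a+3\gamma\kappa\ne0\), and put \(B_\kappa=B+c\kappa\).  The
substitution \(k=\kappa+\rho y\), with \(\rho>0\), turns \(\rho^2W_6\) into
the six-wave coefficient for the parameters
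\((a_\kappa,\rho\gamma,B_\kappa,\rho c,\rho d,\rho^2e)\).
Theorem~\ref{thm:main}, with \(\eps=\rho\) and \(\lambda=1\), provides
generic resonances shrinking to \(\kappa\) on which
\[
 W_6=\frac{4dB_\kappa}{a_\kappa L(z)\rho}+O(1).
\]
If \(d\ne0\), this forces \(B=c=0\).  Along the same resonances we then have
\(W_6=-d^2\cA_2-12e\to-3d^2/a_\kappa-12e\).  This limit depends on
\(\kappa\), which is a contradiction.  Hence \(d=0\), and
\eqref{eq:exact-local} gives, as \(\rho\to0\),
\[
 \frac{9\gamma(ac-3\gamma B)B_\kappa}{2a_\kappa^3}=12e.
\]
Letting \(\kappa\to\infty\) shows that \(e=0\).  Then either
\(ac=3\gamma B\) or \(B=c=0\), and the second case is contained in the first.
\end{proof}

\section{Discussion and conclusion}

The expansion in Theorem~\ref{thm:main} rests on the single identity
\eqref{eq:two}.  Read as the vanishing of minors, it factors the mean-flow
sum and produces the diameter as \(\|u\|\,\|v\|\).  Read as a separation of
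variables, it shows that cubic dispersion replaces the local vertex \(b\) by
\(b/g\).  To first order the cubic term therefore acts like one more
derivative nonlinearity, and the two cancel for the same reason.  What
remains at order \(\eps\) is the product of the local cubic interaction and
the mean flow.

\end{document}
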